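\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[From spectral inequalities to polynomial identities]{A spectral density theorem for Banach algebras.\\ From spectral inequalities to polynomial identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Banach algebra with a strictly irreducible representation of dimension at least $k$ contains approximate copies of $M_k(\mathbb C)$, accurate enough to carry homogeneous inequalities between spectral radii and norms from the algebra to matrices. The proof rests on a version of Jacobson's density theorem with control of the spectrum. As a consequence, the spectral criteria of Aupetit, Pt\'ak and Zem\'anek for commutativity modulo the radical extend to every standard polynomial identity. In particular, the spectral radius is H\"older continuous with exponent $\alpha\le1$ on the unit ball if and only if all strictly irreducible representations have dimension at most $1/\alpha$. Thus H\"older continuity is a radical property.
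\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and preliminaries}

\subsection{Introduction}

The structure of a Banach algebra governs the behaviour of the spectrum, and one of the oldest aims of spectral theory is to reverse this dependence. The model result is due to Aupetit \cite{A76}, Pt\'ak and Zem\'anek \cite{PZ,Z77}: a Banach algebra $A$ is commutative modulo its Jacobson radical as soon as the spectral radius $\rho$ is subadditive, or submultiplicative, or uniformly continuous on $A$. It was preceded by the theorem of Le Page \cite{LP} and Hirschfeld and \.Zelazko \cite{HZ} that $A$ is commutative if $\rho$ is equivalent to the norm.

Shulman and Turovskii \cite{ST} placed such questions in the theory of topological radicals. They observed that uniform continuity of $\rho$ defines a radical class, so that it is preserved by extensions and by dense sums of ideals, and asked whether these permanence properties survive for ordinary continuity \cite[Section 5.4]{ST}. They also proved that $\rho$ is continuous on every GCR C*-algebra. T.~Shulman \cite{Sh} established the converse.

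Commutativity modulo the radical is the first level of a natural scale. Let $d(A)$ be the supremum of the dimensions of the strictly irreducible representations of $A$. Then $d(A)\le n$ means that $A/\Rad(A)$ satisfies the standard polynomial identity of degree $2n$. Such algebras inherit many spectral inequalities from $n\times n$ matrices, and the difficulty lies in the converse. Jacobson's density theorem produces an element acting as a prescribed matrix on a few vectors, but it says nothing about the rest of the spectrum of this element. For $n=1$ one gets round this by Liouville's theorem for subharmonic functions. In C*-algebras one has Kadison's transitivity theorem \cite{K} and Glimm's approximate matrix units \cite{G}. A general noncommutative Banach algebra, however, may have no non-zero quasinilpotent elements at all \cite{DT}, even when its spectrum is continuous \cite{A78}.

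We remove this obstacle for all Banach algebras. One outcome is that each of the following estimates holds, with some constant $C$, if and only if $d(A)\le n$:
\begin{align}
\rho(a_1+\dots+a_{n+1})&\le C\max_{1\le|S|\le n}\rho\Big(\sum_{i\in S}a_i\Big)&&(a_i\in A),\label{i1}\\
r(M)&\le C\max_{1\le j\le n}\ \sup_{a\in M^j}\rho(a)^{1/j}&&(M\subset A\text{ bounded}),\label{i2}\\
|\rho(a)-\rho(b)|&\le C\|a-b\|^{\alpha}&&(\|a\|,\|b\|\le1).\label{i3}
\end{align}
Here $r(M)$ is the Berger--Wang radius, and $\alpha$ is any number with $\frac1{n+1}<\alpha\le\frac1n$. The case $n=\alpha=1$ contains the theorem of Aupetit, Pt\'ak and Zem\'anek. For matrices, estimates of type (\ref{i2}) are due to Bochi \cite{Bo} (see also \cite{Br}), and (\ref{i3}) is classical \cite{E}. We know of no earlier converse, valid in general Banach algebras, for any $n\ge2$.

Section 2 contains the spectral density theorem. A separable Banach algebra has enough irreducible representations in which matrices can be lifted, linearly, to elements with almost the same spectral radius. We find them at points where $\rho$ is touched from above by a differentiable function. This follows the familiar link between peak points of a uniform algebra and smooth points of its norm. Since $\rho$ need be neither convex nor continuous, we use the smooth variational principle \cite{BP,DGZ}.

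In Section 3 we combine this theorem with peak functions on the disk to build approximate matrix units, a substitute for Glimm's construction. They give our main result, the transfer principle (Theorem \ref{transfer}): a homogeneous inequality between spectral radii and norms that holds in $A$ holds, up to a constant, in $M_k$ for every finite $k\le d(A)$. So any such inequality that fails for matrices of some order forces a polynomial identity modulo the radical.

Section 4 is devoted to applications. We prove the characterizations (\ref{i1})--(\ref{i3}) and identify the algebras with $\alpha$-H\"older spectral radius as a radical class. This gives a positive answer to the question of Shulman and Turovskii for every H\"older exponent. Their question for ordinary continuity is not settled here. We also obtain a higher order form of the theorem of Le Page, Hirschfeld and \.Zelazko.

\subsection{Preliminaries}

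\subsubsection{Representations}
All algebras are complex. We put $A^1=A$ if $A$ is unital, and let $A^1$ be the unitization otherwise. The spectrum $\sigma(a)$ is taken in $A^1$. By $\Irr(A)$ we denote the strictly irreducible representations $\pi$ of $A$, and by $X_\pi$ their spaces. Thus $d(A)=\sup\dim X_\pi$, with $d(A)=0$ for radical $A$. We use the following standard facts about a Banach algebra $A$ (see \cite{BD} and \cite[Section 1.2]{ST}).

\begin{enumerate}
\item[(R1)] Each $\pi\in\Irr(A)$ extends to a unital representation of $A^1$, and $X_\pi$ has a norm with $\|\pi(a)\|\le\|a\|$. If $\xi_1,\dots,\xi_k\in X_\pi$ are linearly independent and $\eta_1,\dots,\eta_k\in X_\pi$ are arbitrary, then some $a\in A$ satisfies $\pi(a)\xi_i=\eta_i$ for all $i$.
\item[(R2)] The set $\sigma(a)$ is the union of the spectra of $\pi(a)$ over $\pi\in\Irr(A^1)$. Every non-zero boundary point of $\sigma(a)$ is an eigenvalue of $\pi(a)$ for some $\pi\in\Irr(A)$.
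\item[(R3)] If $I$ is a closed ideal, then $\Irr(I)$ consists of the non-zero restrictions of members of $\Irr(A)$. Hence $\Rad(I)=I\cap\Rad(A)$ and $d(A)=\max\{d(I),d(A/I)\}$. The spectra of $a\in I$ in $I$ and in $A$ agree outside $0$.
\end{enumerate}
The function $\rho$ is upper semicontinuous and is unchanged on passing to a closed subalgebra. For a bounded set $M$ we write $r_j(M)=\sup_{a\in M^j}\rho(a)^{1/j}$. The \textit{Berger--Wang radius} is $r(M)=\limsup_jr_j(M)=\sup_jr_j(M)$.

\subsubsection{Matrices}
The algebra $M_k=M_k(\mathbb C)$ carries the Euclidean operator norm, and $E_{ij}$ are its matrix units. By the Amitsur--Levitzki theorem \cite{AL}, the standard polynomial $S_{2n}$ vanishes on $M_k$ exactly when $k\le n$. With (R1) this shows that $d(A)\le n$ if and only if $S_{2n}$ vanishes on $A/\Rad(A)$.

If $\dim X_\pi=k<\infty$, John's ellipsoid theorem lets us regard $\pi$ as a homomorphism into $M_k$ of norm at most $\sqrt k$. Writing $\Delta$ for the Hausdorff distance, we have Elsner's inequality \cite{E}:
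\begin{equation}\label{elsner}
\Delta(\sigma(S),\sigma(T))\le(\|S\|+\|T\|)^{1-1/n}\|S-T\|^{1/n}\qquad(S,T\in M_k,\ k\le n).
\end{equation}

\subsubsection{A variational principle}
A separable real Banach space $X$ has an equivalent norm that is G\^ateaux differentiable outside $0$. Moreover, the following holds \cite[Chapters I and II]{DGZ}.
\begin{enumerate}
\item[(V)] If $f:X\to\mathbb R$ is lower semicontinuous and bounded below, and $\varepsilon>0$, then there is a Lipschitz, G\^ateaux differentiable $g:X\to\mathbb R$ with $\sup|g|<\varepsilon$ such that $f+g$ attains its minimum.
\end{enumerate}
For a locally Lipschitz function, the difference quotients at a point of G\^ateaux differentiability converge uniformly on compact sets of directions.

\section{The spectral density theorem}

\subsection{Smooth points of the spectral radius}

The elements $e$ in the next lemma will play the part of rank one projections. We have no estimate of their norms.

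\begin{lemma}\label{peak}
Let $A$ be a separable Banach algebra that is not radical. There are $\pi\in\Irr(A)$ and $0\ne\xi\in X_\pi$ with the following property. Let $K\subset A$ be a compact set such that, for each $h\in K$,
\[
\pi(h)\xi=\mu_h\xi\quad\text{with}\quad|\mu_h|\le1/2 .
\]
Then there is $e\in A^1$ such that $\pi(e)\xi=\xi$ and $1-he$ is invertible for all $h\in K$.
\end{lemma}

\begin{proof}
Take an equivalent G\^ateaux differentiable real norm $N\ge\|\cdot\|$ on $A$. The function $f=N^2-\rho$ is lower semicontinuous and $f\ge-1/4$. Some $x\in A$ has $\rho(x)>0$, and then $f(sx)<0$ for small $s>0$. Apply (V) with $2\varepsilon<|\inf f|$, and let $a_0$ be a minimum point of $f+g$. Then $f(a_0)<0$, so $\rho(a_0)>0$. The function $\Theta=N^2+g$ is locally Lipschitz and G\^ateaux differentiable, and
\[
\rho(x)\le\rho(a_0)+\Theta(x)-\Theta(a_0)\qquad(x\in A).
\]
Choose $\lambda\in\sigma(a_0)$ with $|\lambda|=\rho(a_0)$. Put $a=a_0/\lambda$ and $\ell(h)=\Theta'(a_0)(\lambda h)/|\lambda|$. Then $\ell$ is real linear, $\rho(a)=1\in\sigma(a)$, and
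\begin{equation}\label{smooth}
\rho(a+th)\le1+t\ell(h)+o(t)\qquad(t\downarrow0)
\end{equation}
uniformly for $h$ in compact sets. By (R2) there are $\pi\in\Irr(A)$ and $\xi\ne0$ with $\pi(a)\xi=\xi$.

Let $K$ be as in the statement and $h\in K$. Since $1-t\mu_h$ is an eigenvalue of $\pi(a-th)$,
\[
1-t\operatorname{Re}\mu_h\le\rho(a-th)\le1-t\ell(h)+o(t).
\]
Hence $\ell(h)\le\operatorname{Re}\mu_h\le1/2$. By (\ref{smooth}) there is $t>0$ with $\rho(a+th)<1+t$ for all $h\in K$. Put $e=t(1+t-a)^{-1}$. Then $\pi(e)\xi=\xi$, and
\[
1-he=(1+t-a-th)(1+t-a)^{-1}
\]
is invertible.
\end{proof}

\subsection{Lifting of matrices}

For an operator $T$ on a finite-dimensional space $E\neq0$ put
\[
\Sigma(T)=\{s\lambda:0\le s\le1,\ \lambda\in\sigma(T)\}.
\]
We call $\pi\in\Irr(A)$ \textit{spectrally dense} if, for every finite-dimensional subspace $0\ne E\subset X_\pi$ and every $\varepsilon>0$, there is a linear map $\Phi:L(E)\to A$ such that, for all $T\in L(E)$,
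\begin{equation}\label{lift}
\pi(\Phi T)|_E=T,\qquad\sigma(\Phi T)\subset\{\lambda:\dist(\lambda,\Sigma(T))\le\varepsilon\|T\|\}.
\end{equation}
The choice of a norm on $L(E)$ is immaterial. One cannot replace $\Sigma(T)$ by $\sigma(T)$ in what follows, since all spectra in $A$ may be connected.

\begin{proposition}\label{dense}
The representation $\pi$ of Lemma $\ref{peak}$ is spectrally dense.
\end{proposition}

\begin{proof}
We build $\Phi$ in many steps, each adding a small portion of one column of $T$. Identify $L(E)$ with $M_k$ by means of a basis $\xi_1,\dots,\xi_k$ of $E$. By (R1) there are a linear map $w:E\to A$ and elements $v_1,\dots,v_k\in A$ with
\[
\pi(w(\eta))\xi=\eta\quad(\eta\in E),\qquad\pi(v_l)\xi_i=\delta_{li}\xi .
\]
If $\pi(e)\xi=\xi$, then $w(T\xi_l)ev_l$ acts on $E$ as $TE_{ll}$.

The set
\[
\mathcal C=\{0\}\cup\{T/\lambda:\|T\|\le1,\ \dist(\lambda,\Sigma(T))\ge\varepsilon\}
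\]
is compact, because $0\in\Sigma(T)$ and the spectrum is continuous on $M_k$. For $S\in\mathcal C$ and $0\le s\le1$ the matrix $1-sS$ is invertible. Let $R$ be a common bound for all the norms $\|S\|$ and $\|(1-sS)^{-1}\|$, and fix an integer $m\ge4R^2$. Let $l(j)\in\{1,\dots,k\}$ be congruent to $j$ modulo $k$, and put
\[
D_j=\frac1m\sum_{i=1}^jE_{l(i)l(i)}\qquad(0\le j\le km).
\]
Then $D_0=0$, $D_{km}=1$ and $\|D_j-\frac j{km}\|\le\frac1m$. By the Neumann series,
\begin{equation}\label{inv}
\|(1-SD_j)^{-1}\|\le2R\qquad(S\in\mathcal C).
\end{equation}

We construct linear maps $\Phi_j:M_k\to A$, $0\le j\le km$, such that
\begin{enumerate}
\item[(a)] $\pi(\Phi_jT)|_E=TD_j$ for all $T\in M_k$;
\item[(b)] $1-\Phi_jS$ is invertible in $A^1$ for all $S\in\mathcal C$.
\end{enumerate}
Start with $\Phi_0=0$. Given $\Phi_{j-1}$, write $l=l(j)$ and set
\[
x_S=\tfrac1m(1-\Phi_{j-1}S)^{-1}w(S\xi_l),\qquad h_S=v_lx_S\qquad(S\in\mathcal C).
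\]
The elements $h_S$ form a compact subset of $A$. The operator $\pi(1-\Phi_{j-1}S)$ maps $E$ onto itself, so its inverse acts on $E$ as $(1-SD_{j-1})^{-1}$. Therefore $\pi(h_S)\xi=\mu_S\xi$, where $\mu_S$ is the $(l,l)$ entry of $\frac1m(1-SD_{j-1})^{-1}S$. By (\ref{inv}), $|\mu_S|\le2R^2/m\le1/2$. Lemma \ref{peak} gives $e\in A^1$ with $\pi(e)\xi=\xi$ such that all the elements $1-h_Se$ are invertible. Define
\[
\Phi_jT=\Phi_{j-1}T+\tfrac1mw(T\xi_l)ev_l .
\]
Then (a) holds. For $S\in\mathcal C$ we have
\[
1-\Phi_jS=(1-\Phi_{j-1}S)(1-x_Sev_l).
\]
The last factor is invertible because $1-v_lx_Se=1-h_Se$ is. This proves (b).

Put $\Phi=\Phi_{km}$. Property (a) is the first part of (\ref{lift}). Property (b) gives the second part for $\|T\|=1$, and hence for all $T$.
\end{proof}

\begin{theorem}\label{density}
In a separable Banach algebra $A$, the intersection of the kernels of the spectrally dense representations is $\Rad(A)$.
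\end{theorem}

\begin{proof}
Let $I$ be this intersection, with $I=A$ if there are no such representations. It is a closed ideal containing $\Rad(A)$. If $I\ne\Rad(A)$, then $I$ is not radical, so it has a spectrally dense representation by Proposition \ref{dense}. By (R3) this extends to a member of $\Irr(A)$. The extension is spectrally dense, with the same maps $\Phi$, and does not vanish on $I$. This is a contradiction.
\end{proof}

Separability can be dropped in the following consequence.

\begin{corollary}\label{sub}
Let $A$ be a Banach algebra and $k$ an integer with $1\le k\le d(A)$. There are a closed subalgebra $B\subset A$ and a continuous surjective homomorphism $\theta:B\to M_k$ which has, for every $\varepsilon>0$, a linear right inverse $\Phi$ satisfying
\[
\rho(T)\le\rho(\Phi T)\le\rho(T)+\varepsilon\|T\|\qquad(T\in M_k).
\]
\end{corollary}

\begin{proof}
By (R1), choose $k^2$ elements of $A$ that act as matrix units on a $k$-dimensional subspace in some irreducible representation. They generate a separable closed subalgebra $A_0$ with a $k$-dimensional irreducible representation.

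We claim that $A_0$ has a spectrally dense representation $\pi$ of dimension at least $k$. For $k=1$ this is Proposition \ref{dense}. For $k\ge2$, some value $s$ of $S_{2k-2}$ on $A_0$ lies outside $\Rad(A_0)$. Theorem \ref{density} gives a spectrally dense $\pi$ with $\pi(s)\ne0$, and then $\dim X_\pi\ge k$.

Take a $k$-dimensional subspace $E\subset X_\pi$. Put $B=\{b\in A_0:\pi(b)E\subset E\}$ and $\theta(b)=\pi(b)|_E$, and use (\ref{lift}). The lower estimate holds because $\theta$ does not increase spectral radii.
\end{proof}

\section{Matrix units and the transfer principle}

\subsection{Approximate matrix units}

Corollary \ref{sub} controls neither norms nor products. We recover both by taking high powers of peak functions of one lifted element.

\begin{theorem}\label{units}
Let $A$, $k$, $B$ and $\theta$ be as in Corollary $\ref{sub}$, and let $\gamma>0$. For every sufficiently large $t$ there are $z,v_1,\dots,v_k,w_1,\dots,w_k\in B$ such that
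\begin{enumerate}
\item $\theta(w_i)=E_{i1}$ and $\theta(v_i)=E_{1i}$;
\item $\|v_i\|\le t^\gamma$ and $\|w_i\|\le t^\gamma$;
\item $v_iw_i=z$ for all $i$, and $\|v_iw_j\|\le1/t$ for $i\ne j$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\gamma\le1$. Indices are read modulo $k$. Let $\omega_1,\dots,\omega_k$ be distinct points of the unit circle, and put $u_i(\lambda)=(1+\overline{\omega_i}\lambda)/2$. On the circle $|u_i|\le1$, with equality only at $\omega_i$. So there is $\beta>0$ with $|u_iu_j|\le e^{-3\beta}$ on the circle whenever $i\ne j$. Define $R>1$ by $R^{6k}=e^{\beta\gamma/2}$.

By Corollary \ref{sub} there are $y,x_1,\dots,x_k\in B$ with
\[
\theta(y)=\diag(\omega_1,\dots,\omega_k),\qquad\rho(y)<R,\qquad\theta(x_i)=E_{i,i+1}.
\]
Below, $C$ denotes constants independent of $N$ and $t$. Cauchy's formula and the maximum principle give, for every polynomial $p$,
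\[
\|p(y)\|\le C\max_{|\lambda|=R}|p(\lambda)|\le CR^{\deg p}\max_{|\lambda|=1}|p(\lambda)|.
\]
Let $N=\lceil\beta^{-1}\log t\rceil$ and $c_i=u_i(y)^Nx_iu_{i+1}(y)^N\in B$. Then $\theta(c_i)=E_{i,i+1}$. The product $c_ic_j$ contains the factor $(u_{i+1}u_j)(y)^N$, so
\[
\|c_i\|\le CR^{2N},\qquad\|c_ic_j\|\le CR^{4N}e^{-3\beta N}\quad(j\ne i+1).
\]
With $c=c_1c_2\cdots c_k$, put
\[
w_i=c_ic_{i+1}\cdots c_k,\qquad v_i=c\,c_1\cdots c_{i-1}\qquad(1\le i\le k),
\]
where $v_1=c$. Then (1) holds and $v_iw_i=c^2=:z$ for all $i$. The words $v_i$, $w_i$ and $v_iw_j$ have at most $3k$ letters. For $i\ne j$ the last one contains the factor $c_{i-1}c_j$. Since $t\le e^{\beta N}\le e^\beta t$, we get
\[
\|v_i\|,\|w_i\|\le CR^{6kN}\le Ct^{\gamma/2},\qquad\|v_iw_j\|\le CR^{6kN}e^{-3\beta N}\le Ct^{-2}\quad(i\ne j).
\]
This gives (2) and (3) for large $t$.
\end{proof}

From now on, polynomials are noncommutative, in $m$ variables, and homogeneous of positive degree. For $T=(T_1,\dots,T_m)\in M_k^m$ we write $|T|=\max_i\|T_i\|$. Maps act on tuples coordinatewise.

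\begin{theorem}\label{copy}
Let $A$ be a Banach algebra, $k$ an integer with $1\le k\le d(A)$, $Q$ a finite set of homogeneous polynomials, and $\gamma>0$. For every sufficiently large $t$ there is a linear map $\Psi:M_k\to A$ such that, for all $q\in Q$ and $|T|\le1$,
\begin{align}
\rho(q(T))&\le\rho(q(\Psi T))\le t^\gamma\big(\rho(q(T))+1/t\big),\label{c1}\\
t^{-\gamma}\|q(T)\|&\le\|q(\Psi T)\|\le t^\gamma\big(\|q(T)\|+1/t\big).\label{c2}
\end{align}
\end{theorem}

\begin{proof}
Let $p$ be the largest degree occurring in $Q$. Apply Theorem \ref{units} with $\gamma/(4kp)$ and $t^k$ in place of $\gamma$ and $t$. With $K=t^{\gamma/(4p)}$ we have $\|v_i\|,\|w_i\|\le K$, and $\|v_iw_j\|\le t^{-k}$ for $i\ne j$. Define $\Psi E_{ij}=w_iv_j$. Then $\theta\Psi$ is the identity, so $\theta(q(\Psi T))=q(T)$. Both lower estimates follow once $t^\gamma\ge\|\theta\|$.

Give matrices over $A^1$ the maximal row sum norm, and let $C$ denote constants independent of $t$ and $T$. Let $W$ be the row $(w_i)$, let $V$ be the column $(v_i)$, and put $G=VW$. Then $\|G\|\le kK^2$ and $\|G-z1\|\le kt^{-k}$. Moreover,
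\[
\Psi T_{i_1}\cdots\Psi T_{i_s}=W(T_{i_1}GT_{i_2}\cdots GT_{i_s})V.
\]
Scalar matrices commute with $z1$. Replacing the factors $G$ by $z1$ one at a time, we find for $q\in Q$ of degree $s$ that
\[
q(\Psi T)=WSV,\qquad\|S-z^{s-1}q(T)\|\le CK^{2s-2}t^{-k}.
\]
Hence $\|q(\Psi T)\|\le CK^{2s}(\|q(T)\|+1/t)$. Also
\[
SG=z^sq(T)+H,\qquad\|H\|\le CK^{2s}t^{-k}.
\]
The identity $(WSV)^{j+1}=W(SG)^jSV$ shows that $\rho(q(\Psi T))\le\rho(SG)$.

Choose a unitary $U\in M_k$ for which $U^*q(T)U$ is upper triangular, and let $D=\diag(t^{-1},\dots,t^{-k})$. The map $X\mapsto D^{-1}XD$ multiplies the $(i,j)$ entry by $t^{i-j}$. This factor is at most $1/t$ above the diagonal and at most $t^{k-1}$ everywhere. Thus
\[
\rho(SG)\le\|D^{-1}U^*(SG)UD\|\le CK^{2s}\big(\rho(q(T))+1/t\big).
\]
Finally, $CK^{2s}\le Ct^{\gamma/2}\le t^\gamma$ for large $t$.
\end{proof}

\subsection{Transfer of inequalities}

A \textit{basic gauge} is a function of an $m$-tuple $x$ of the form $\rho(q(x))^{1/s}$ or $\|q(x)\|^{1/s}$, where $q$ is homogeneous of degree $s$. A \textit{gauge} is an expression built from finitely many basic gauges by sums, maxima, minima and geometric means $f^\kappa g^{1-\kappa}$ with rational $\kappa\in(0,1)$. It can be evaluated in any Banach algebra, and it is positively homogeneous of degree one. For gauges $f$ and $g$ we say that \textit{$f\lesssim g$ in $A$} if $f\le Cg$ on $A^m$ for some constant $C$.

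\begin{theorem}\label{transfer}
Let $A$ be a Banach algebra, $f$ and $g$ gauges, and $k\ge1$ an integer.
\begin{enumerate}
\item If $d(A)\ge k$ and $f\lesssim g$ in $A$, then $f\lesssim g$ in $M_k$.
\item If $d(A)\le k$, $f=\rho(q)^{1/\deg q}$ and $f\lesssim g$ in $M_k$, then $f\lesssim g$ in $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $Q$ consist of the polynomials occurring in $f$ and $g$, and let $p$ be their largest degree. Fix $\gamma>0$ and take $\Psi$ from Theorem \ref{copy}. Each basic gauge $b$ involved satisfies
\[
t^{-\gamma}b(T)\le b(\Psi T)\le t^\gamma\big(b(T)+t^{-1/p}\big)\qquad(|T|\le1).
\]
As a function of its basic gauges, a gauge is nondecreasing, homogeneous of degree one, and H\"older continuous on bounded sets. So there are $C_1,\beta>0$, independent of $\gamma$ and $t$, such that
\[
t^{-\gamma}f(T)\le f(\Psi T)\le Cg(\Psi T)\le Ct^\gamma\big(g(T)+C_1t^{-\beta}\big)\qquad(|T|\le1).
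\]
Consider the bounded function
\[
F(s)=\sup\{f(T):T\in M_k^m,\ |T|\le1,\ g(T)\le s\}\qquad(s>0).
\]
Taking $t=s^{-1/\beta}$, we get $F(s)=O(s^{1-2\gamma/\beta})$ as $s\downarrow0$, for every $\gamma>0$.

On matrices, $f$ and $g$ are semialgebraic. By the Tarski--Seidenberg theorem so is $F$. Hence, by the Puiseux expansion of a semialgebraic function of one variable (see \cite{BCR}), either $F$ vanishes near $0$, or $F(s)\sim cs^\nu$ with $c>0$. In the second case $\nu\ge1-2\gamma/\beta$ for all $\gamma>0$, so $\nu\ge1$. In both cases $F(s)\le C's$ for all $s>0$. Thus $f(T)\le C'g(T)$ for $|T|\le1$, and by homogeneity for all $T$.

(2) Let $a\in A^m$ with $f(a)>0$. By (R2) there is $\pi\in\Irr(A)$ with $\rho(q(\pi a))=\rho(q(a))$. Adding zero rows and columns if necessary, regard $\pi$ as a homomorphism into $M_k$ of norm at most $\sqrt k$. Then $g(\pi a)\le\sqrt k\,g(a)$, and $f(a)=f(\pi a)\le C\sqrt k\,g(a)$.
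\end{proof}

In particular, a Banach algebra with $1\le d(A)=n<\infty$ admits exactly the same estimates of spectral radii by gauges as $M_n$, up to constants.

\begin{problem}
Can the right hand side of $(\ref{c1})$ be replaced by $\rho(q(T))+\varepsilon$ if $(\ref{c2})$ is not required? Corollary $\ref{sub}$ shows that it can when the polynomials are linear.
\end{problem}

\section{Spectral applications}

\subsection{Spectral characterizations of the standard identities}

We first record two estimates for matrices. The second is Bochi's inequality \cite{Bo}. The word length $n$ in it comes from a theorem of Ufnarovskij \cite{U}: if all products of at most $n$ factors from a finite subset of $M_n$ are nilpotent, then this subset generates a nilpotent algebra.

\begin{lemma}\label{matrix}
The estimates $(\ref{i1})$ and $(\ref{i2})$ hold in $M_n$.
\end{lemma}

\begin{proof}
For $S\subset\{1,\dots,n+1\}$ put $T_S=\sum_{i\in S}T_i$. Let $T$ be the sum of all the $T_i$, and let $R$ be the maximum in (\ref{i1}). A monomial of degree $j\le n$ omits one of the variables, so $\sum_S(-1)^{|S|}\tr(T_S^j)=0$. Therefore $|\tr T^j|\le2^{n+1}nR^j$ for $1\le j\le n$. By Newton's identities, the $j$-th coefficient of the characteristic polynomial of $T$ is $O(R^j)$. Hence $\rho(T)=O(R)$.

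For a bounded set $M\subset M_n$ put $\mu(M)=\inf_P\sup_{T\in M}\|PTP^{-1}\|$, where $P$ runs over invertible matrices. Since $r(M)\le\mu(M)$, it suffices to prove $\mu(M)\le C\max_{j\le n}r_j(M)$. If this fails, then after scaling and conjugating we find compact subsets $N_i$ of the ball of radius $2$ with $\mu(N_i)=1$ and $\max_{j\le n}r_j(N_i)\to0$. A subsequence converges in the Hausdorff metric to a compact set $N$. All products of at most $n$ elements of $N$ are nilpotent. Apply Ufnarovskij's theorem to a finite subset of $N$ with the same linear span. It shows that $N$ is strictly upper triangular in some basis, so $\mu(N)=0$. But $\mu$ is an infimum of continuous functions, whence $\mu(N)\ge1$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be a Banach algebra and $n\ge1$ an integer. The following conditions are equivalent:
\begin{enumerate}
\item $d(A)\le n$, that is, $A/\Rad(A)$ satisfies the identity $S_{2n}=0$;
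\item the estimate $(\ref{i1})$ holds with some constant $C$;
\item the estimate $(\ref{i2})$ holds with some constant $C$;
\item the estimate $(\ref{i3})$ holds with some constant $C$ and some $\alpha>\frac1{n+1}$;
\item for all $a,b\in A$,
\[
\Delta(\sigma(a),\sigma(b))\le\sqrt n\,(\|a\|+\|b\|)^{1-1/n}\|a-b\|^{1/n}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By (R2), every non-zero spectral radius is attained in a representation of dimension at most $n$, and representations do not increase spectral radii. So (2) and (3) follow from Lemma \ref{matrix}. Applying (\ref{elsner}) in each $\pi\in\Irr(A^1)$ and using (R2), we obtain (5). Clearly (5) implies (4) with $\alpha=1/n$.

Now suppose that $d(A)\ge k:=n+1$. We show that (2), (3) and (4) fail.

Let $T_i=E_{i,i+1}\in M_k$, with indices modulo $k$. Every proper subsum of $T_1+\dots+T_k$ is nilpotent, while the whole sum has spectral radius $1$. Thus (\ref{i1}) is an inequality between gauges that fails in $M_k$ for every $C$. By Theorem \ref{transfer}(1) it fails in $A$.

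Condition (3), applied to $M=\{a_1,\dots,a_k\}$, gives the inequality between gauges
\[
\rho(a_1\cdots a_k)^{1/k}\le C\max_{j\le n}r_j(\{a_1,\dots,a_k\}).
\]
Every product of at most $n$ of the matrices $T_i$ is nilpotent, while $T_1\cdots T_k=E_{11}$. So (3) fails for the same reason.

Finally, assume (4), and choose $\gamma>0$ with $1/k+\gamma<\min\{\alpha,1\}$. Take $\Psi$ from Theorem \ref{copy} for the single polynomial $q(x)=x$. Then $\|\Psi\|\le2t^\gamma$. The matrices $J=T_1+\dots+T_{k-1}$ and $J+T_k/t$ have norm $1$, and their spectral radii are $0$ and $t^{-1/k}$. Put
\[
a=\frac{\Psi J}{2t^\gamma},\qquad b=\frac{\Psi(J+T_k/t)}{2t^\gamma}.
\]
These elements lie in the unit ball, and $\|a-b\|\le1/t$. By (\ref{c1}) we have $2\rho(a)\le1/t$ and $2\rho(b)\ge t^{-1/k-\gamma}$. Hence
\[
t^{-1/k-\gamma}\le t^{-1}+2Ct^{-\alpha}
\]
for all large $t$, which is impossible.
\end{proof}

\subsection{H\"older continuity and radicals}

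For $0<\alpha\le1$ let $\mathfrak H_\alpha$ be the class of Banach algebras satisfying (\ref{i3}) with some $C$. As in \cite[Section 2.3]{ST}, let $\rad^{\dim>n}(A)$ be the intersection of the kernels of all $\pi\in\Irr(A)$ with $\dim X_\pi>n$. It is shown there that $\rad^{\dim>n}$ is a hereditary topological radical on Banach algebras.

\begin{corollary}\label{radical}
Let $0<\alpha\le1$ and $n=\lfloor1/\alpha\rfloor$, and let $A$ be a Banach algebra. Then
\begin{enumerate}
\item $A\in\mathfrak H_\alpha$ if and only if $d(A)\le1/\alpha$, that is, $A=\rad^{\dim>n}(A)$;
\item $\rad^{\dim>n}(A)$ is the largest closed ideal of $A$ that belongs to $\mathfrak H_\alpha$;
\item for a closed ideal $I$, one has $A\in\mathfrak H_\alpha$ if and only if $I\in\mathfrak H_\alpha$ and $A/I\in\mathfrak H_\alpha$;
\item if a family of closed ideals from $\mathfrak H_\alpha$ has dense sum in $A$, then $A\in\mathfrak H_\alpha$.
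\end{enumerate}
\end{corollary}

\begin{proof}
Since $\frac1{n+1}<\alpha\le\frac1n$, (1) follows from Theorem \ref{main}. Then (2) and (3) follow from (R3), and (4) follows from (2).
\end{proof}

So if $A$ is not radical and $\rho$ is H\"older continuous on its unit ball, the best exponent exists and equals $1/d(A)$. Only the values $1,\frac12,\frac13,\dots$ occur. No modulus of continuity weaker than all powers bounds $d(A)$.

\begin{example}
Let $\omega:(0,2]\to(0,\infty)$ be nondecreasing, with $\delta^\alpha=O(\omega(\delta))$ as $\delta\downarrow0$ for every $\alpha>0$. There is a Banach algebra with $d(A)=\infty$ such that $|\rho(a)-\rho(b)|\le\omega(\|a-b\|)$ for all distinct $a,b$ in its unit ball.
\end{example}

\begin{proof}
Choose $K_j\ge1$ with $2\delta^{1/j}\le K_j\omega(\delta)$ on $(0,2]$. Let $A$ be the $c_0$-sum of the algebras $M_j$ with the norms $K_j\|\cdot\|$. Then $\rho(a)=\sup_j\rho(a_j)$. If $a,b$ lie in the unit ball and $\delta=\|a-b\|$, then (\ref{elsner}) gives $|\rho(a_j)-\rho(b_j)|\le2\delta^{1/j}/K_j\le\omega(\delta)$.
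\end{proof}

\subsection{Estimates of norms by spectral radii}

When a norm is estimated by a spectral radius, the transfer principle yields an identity in the algebra itself. The case $n=\beta=1$ below is the theorem of Le Page, Hirschfeld and \.Zelazko.

\begin{corollary}
Let $A$ be a Banach algebra, $n\ge1$ an integer and $0<\beta\le n$. If
\[
\|a^n\|\le C\|a\|^{n-\beta}\rho(a)^\beta\qquad(a\in A),
\]
then $d(A)\le n$ and $A$ satisfies the polynomial identity $S_{2n}(x_1,\dots,x_{2n})^n=0$.
\end{corollary}

\begin{proof}
Since $\rho(a)\le\|a\|$, we may decrease $\beta$ and assume that it is rational and less than $n$. Taking $n$-th roots gives an inequality between gauges. The nilpotent Jordan block of order $n+1$ violates it, so $d(A)\le n$ by Theorem \ref{transfer}(1). The values of $S_{2n}$ therefore lie in $\Rad(A)$. They are quasinilpotent, and by the hypothesis their $n$-th powers vanish.
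\end{proof}

\end{document}
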